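\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\elem}{\varepsilon}
\DeclareMathOperator{\si}{si}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\GF}{GF}

\begin{document}
\sloppy

\title[Excluding a line and a clique]{The Density of Matroids with No Long Line or Large Clique as a Minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d(\ell,t)$ be the least number such that every simple rank-$n$ matroid with no $U_{2,\ell+2}$-minor and no $M(K_t)$-minor has at most $d(\ell,t)n$ elements, and let $q$ be the largest prime power not exceeding $\ell$. Nelson, Norin and Rivera Omana showed that $q^{t-3}\le d(\ell,t)\le \ell^{(\ell-1)^2t^4\log t}$ for large $t$, and conjectured that the lower bound is exact.

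We prove that this conjecture is false for every $\ell$, but is correct up to a factor polynomial in $t$. We also show that $d(\ell,t)\le \ell^{ct}$ for an absolute constant $c$. Finally, we show that in any minor-closed class omitting a line, the corresponding density is bounded, has order $t\sqrt{\log t}$, or is $q^{t+O(\log t)}$ for some prime power $q$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\elem(M)$ denote the number of rank-$1$ flats of a matroid $M$. Given a nonempty minor-closed class $\cM$, let $h_{\cM}(n)$ be the largest value of $\elem(M)$ over the members of $\cM$ with rank at most $n$. Geelen, Kabell, Kung and Whittle (see \cite{gkw}) found the possible orders of growth of this function.

\begin{theorem}[Growth Rate Theorem]\label{grt}
For each nonempty minor-closed class $\cM$ that omits some rank-$2$ uniform matroid, one of the following holds with a suitable constant $\alpha$:
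\begin{enumerate}
\item $h_{\cM}(n)\le \alpha n$ for every $n$;
\item every graphic matroid is in $\cM$, and $h_{\cM}(n)\le \alpha n^2$ for every $n$;
\item for some prime power $q$, every $\GF(q)$-representable matroid is in $\cM$, and $h_{\cM}(n)\le \alpha q^n$ for every $n$.
\end{enumerate}
\end{theorem}

The class is accordingly \emph{linearly}, \emph{quadratically} or \emph{base-$q$ exponentially dense}. In particular, excluding both a line and a clique forces linear density, which is a theorem of Geelen and Whittle \cite{gw}. This paper concerns the constant in that theorem.

Throughout, $\ell\ge2$ and $t\ge3$ are integers. Let $d_{\cM}(t)$ be the least $d\ge0$ such that $\elem(M)\le d\,r(M)$ for every $M\in\cM$ with no $M(K_t)$-minor. Let $\cU(\ell)$ be the class of matroids with no $U_{2,\ell+2}$-minor, let $\cU(\ell,t)$ consist of its members with no $M(K_t)$-minor, and set $d(\ell,t)=d_{\cU(\ell)}(t)$. Since $\cU(\ell,t)$ is closed under direct sums, $d(\ell,t)$ is the limit of $h_{\cU(\ell,t)}(n)/n$.

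For graphs, the corresponding constant has order $t\sqrt{\log t}$, as Kostochka \cite{kos} and Thomason \cite{tho} showed. For matroids, the first general bounds were doubly exponential in $t$. The best previous result is due to Nelson, Norin and Rivera Omana \cite{nnr}, who proved for large $t$ that
\[q^{t-3}\le d(\ell,t)\le \ell^{(\ell-1)^2t^4\log t},\]
where $q$ is the largest prime power with $q\le\ell$. For binary matroids they obtained $d(2,t)\le 2^{t^4/2}$. The lower bound comes from \emph{crowns}, which are unions of rank-$(t-2)$ projective geometries sharing a common hyperplane. They conjectured \cite[Conjecture 1.4]{nnr} that crowns are extremal when $t$ and the rank are large, which would give $d(\ell,t)=q^{t-3}$. Our main theorem disproves this for every $\ell$, and shows that the conjectured exponential rate is nonetheless right.

\begin{theorem}\label{main}
Let $\ell\ge2$, and let $q$ be the largest prime power with $q\le\ell$. There is a constant $c=c(\ell)$ such that, for all $t\ge q+3$,
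\[(1+q^{-3})\,q^{t-3}\le d(\ell,t)\le t^c q^t.\]
\end{theorem}

The lower bound is a short construction, and most of our work goes into the upper bound. We deduce it from the fact that the density of a matroid in $\cU(\ell,t)$ is accounted for by a minor whose rank is too small to contain $M(K_t)$.

\begin{theorem}\label{smallrank}
For each $\ell\ge2$ there is a constant $c$ such that, for all $t\ge3$, every $M\in\cU(\ell,t)$ has a minor $N$ with $r(N)\le t-2$ and $\elem(M)\le t^c\,\elem(N)\,r(M)$.
\end{theorem}

Our methods apply to every class covered by Theorem~\ref{grt}.

\begin{theorem}\label{classes}
Let $\cM$ be a nonempty minor-closed class that omits some rank-$2$ uniform matroid. Then
\begin{enumerate}
\item $d_{\cM}(t)=O(1)$ if $\cM$ is linearly dense,
\item\label{cquad} $d_{\cM}(t)=\Theta(t\sqrt{\log t})$ if $\cM$ is quadratically dense, and
\item\label{cexp} $q^{t-3}\le d_{\cM}(t)\le t^{O(1)}q^t$ if $\cM$ is base-$q$ exponentially dense,
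\end{enumerate}
where the implied constants depend only on $\cM$.
\end{theorem}

The first part is immediate. The second was proved for frame matroids in \cite{nnr}. It applies, for example, to the real-representable and the complex-representable members of $\cU(\ell)$. For these classes it gives the order of growth predicted in \cite[Conjectures 1.7 and 1.8]{nnr}, though not the predicted leading constants.

The results above are informative when $t$ is large compared with $\ell$. We also prove a bound that is uniform in the two parameters. It improves on earlier work even for $t=4$, where Kung \cite{kung88} showed that $d(\ell,4)\le 6\ell^{\ell-1}+8\ell$.

\begin{theorem}\label{uniform}
There is an absolute constant $c$ such that $d(\ell,t)\le\ell^{ct}$ for all $\ell\ge2$ and $t\ge3$.
\end{theorem}

Our strategy comes from Geelen and Nelson's determination of exponential growth rate functions \cite[Sections 5 and 6]{gn}. They pass to a minor that is extremal for a suitable measure of density, observe that a failure of modularity would let one more contraction improve that measure, and use the resulting modularity to build a geometry. Their argument relies on the density Hales--Jewett theorem and may discard almost all of the matroid, whereas we can afford to lose only a factor polynomial in $t$. We therefore measure density by counting triangles. In an extremal minor, $O(\log t)$ contractions lead to a state in which one more contraction almost never lengthens a line. This supplies enough modularity to build a clique.

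We have not been able to remove the polynomial factor from Theorem~\ref{main}, but we expect that it is unnecessary.

\begin{conjecture}\label{conj}
For fixed $\ell$, with $q$ as in Theorem~\ref{main}, the ratio $d(\ell,t)/q^{t-3}$ is bounded.
\end{conjecture}

Any such bound must depend on $\ell$: we will see that the ratio is at least $\sqrt q/2$ when $q$ is a square and $t\ge4$.

\section{Preliminaries}

Undefined terminology follows Oxley \cite{oxley}, and $|M|$ means $|E(M)|$. Logarithms are natural. A \emph{triangle} is a three-element circuit, and two distinct elements of a simple matroid are \emph{adjacent} if some triangle contains both. We often use the fact that a graph with $n>0$ vertices and at least $xn$ edges has a nonempty subgraph of minimum degree at least $x$.

We need a theorem of Kung \cite{kung93}, which we usually apply in the weaker form $\elem(M)<\ell^{r(M)}$.

\begin{theorem}\label{kung}
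Every $M\in\cU(\ell)$ satisfies $\elem(M)\le(\ell^{r(M)}-1)/(\ell-1)$.
\end{theorem}

Let $g(t)$ be the supremum of $|E(G)|/|V(G)|$ over all nonempty simple graphs $G$ with no $K_t$-minor. The following is proved in \cite{kos,tho}.

\begin{theorem}\label{kt}
$g(t)=\Theta(t\sqrt{\log t})$.
\end{theorem}

All the cliques that we construct come from the next standard observation.

\begin{lemma}\label{graphic}
Let $I$ be an independent set of a simple matroid $M$, and let $F$ be a flat disjoint from $I$. If $H$ is a simple graph on $I$ such that $\cl(\{u,v\})$ meets $F$ for every edge $uv$, then $M$ has an $M(H)$-restriction.
\end{lemma}
\begin{proof}
Identify each edge $uv$ with an element of $F\cap\cl(\{u,v\})$; these elements are distinct. Let $X$ be the edge set of a connected subgraph with vertex set $V$, and let $v\in V$. Then $X\subseteq\cl(V)$, the set $X\cup\{v\}$ spans $V$, and $v\notin\cl(X)$. Hence $r(X)=|V|-1$. The components of an arbitrary subgraph are spanned by disjoint subsets of $I$, so their ranks add. This is the rank function of $M(H)$.
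\end{proof}

The next lemma is a variant of the bound for frame matroids in \cite[Theorem 1.5]{nnr}.

\begin{lemma}\label{frame}
If $I$ is an independent set of a simple matroid $M\in\cU(\ell,t)$, then $I$ contains at most $(\ell-1)g(t)|I|$ adjacent pairs.
\end{lemma}
\begin{proof}
For each adjacent pair $u,v\in I$, fix a triangle $\{u,v,e_{uv}\}$. Call a graph $H$ on $I$ \emph{good} if its edges are adjacent pairs and, for each component $Q$, the set $X_Q=\{e_{uv}\colon uv\in E(Q)\}$ has rank less than $|V(Q)|$. In this case $r(X_Q)=|V(Q)|-1$ and $V(Q)$ lies in a parallel class of $M/X_Q$, because $X_Q$ together with any one vertex spans $V(Q)$. The closure of $\bigcup_Q X_Q$ is then disjoint from $I$, so Lemma~\ref{graphic} gives $|E(H)|\le g(t)|I|$.

It remains to find a good graph using at least a $1/(\ell-1)$ proportion of the adjacent pairs. Let $v\in I$ and, inductively, let $H'$ be such a graph on $I-\{v\}$. Consider a component $Q$ of $H'$. In $M/X_Q$, the set $V(Q)\cup\{v\}$ spans a line, and $\{u,v,e_{uv}\}$ is a triangle for each $u\in V(Q)$ adjacent to $v$. These elements $e_{uv}$ therefore lie in at most $\ell-1$ parallel classes of $M/X_Q$. Add the edges $uv$ corresponding to a most popular class; this raises the rank of $X_Q$ by at most one. Doing so for every $Q$ gives the required good graph.
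\end{proof}

\section{Cones}

In this section we prove the lower bounds. Write $d_q(t)$ for $d_{\cM}(t)$ when $\cM$ is the class of $\GF(q)$-representable matroids. Examples denser than crowns were found by Kung \cite{kung87} for $(q,t)=(2,5)$, and in \cite{nnr} for $q\ge3$ and $t=q+1$. The point of this section is that such examples propagate to all larger $t$. We use the cones, or $q$-lifts, of Whittle \cite{whittle}, arguing as is done for crowns in \cite[Lemma 3.1]{nnr}.

\begin{lemma}\label{cone}
$d_q(t+1)\ge q\,d_q(t)$ for all $t\ge3$. In particular, $d_q(t)\ge q^{t-3}$.
\end{lemma}
\begin{proof}
Let $N$ be a simple rank-$r$ $\GF(q)$-representable matroid with no $M(K_t)$-minor. Place $N$ in a hyperplane of $\PG(r,q)$, and let $p$ be a point off that hyperplane. Let $M$ be the union of the lines joining $p$ to the points of $N$. Then $|M|=q|N|+1$, $r(M)=r+1$ and $\si(M/p)\cong N$.

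Suppose that $M/C$ has an $M(K_{t+1})$-restriction $K$. Then $p\notin\cl_M(C)$, as $N$ has no such minor. Let $B$ be the basis of $K$ formed by the edges at one vertex. Some $b\in B$ satisfies $p\notin\cl_{M/C}(B-\{b\})$. The $M(K_t)$-restriction of $K$ spanned by $B-\{b\}$ then survives the contraction of $p$, a contradiction.

So $M$ has no $M(K_{t+1})$-minor. Applying this to the direct sum of many copies of $N$ gives $d_q(t+1)\ge q|N|/r$. The last assertion follows since $d_q(3)\ge1$.
\end{proof}

\begin{lemma}\label{glue}
Let $1\le j<n$, and let $X$ be a set of points of $\PG(n-1,q)$ that contains a rank-$j$ flat of the geometry and has no $M(K_{n+1})$-restriction. Then
\[d_q(n+1)\ge\frac{1}{n-j}\left(|X|-\frac{q^j-1}{q-1}\right).\]
\end{lemma}
\begin{proof}
Take a vector space $V$ over $\GF(q)$ with $n$-dimensional subspaces $V_1,\dots,V_m$, all containing a $j$-dimensional subspace $V_0$, such that $V/V_0=\bigoplus_i V_i/V_0$. In each $V_i$, place a copy $X_i$ of $X$ containing every point of $V_0$. Let $M$ be the matroid on $\bigcup_iX_i$. Since $m$ is arbitrary, it suffices to show that $M$ has no $M(K_{n+1})$-minor.

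Suppose that $M/C$ has an $M(K_{n+1})$-restriction $K$. Let $V_i'$ be the image of $V_i$ in $V/\langle C\rangle$. Each element of $C$ lies in some $V_i$, so the spaces $V_i'/V_0'$ still form a direct sum. A clique is not the union of two proper flats, so $K$ lies in a single $V_i'$. As $r(K)=n$, the map $V_i\to V_i'$ is an isomorphism. Any element of $K$ outside $X_i$ lies in $V_0'$, and is therefore parallel to an element of $X_i$. Hence $X_i$ has an $M(K_{n+1})$-restriction, a contradiction.
\end{proof}

\begin{lemma}\label{lower}
If $t\ge q+3$, then $d_q(t)\ge(1+q^{-3})q^{t-3}$. If $q$ is a square and $t\ge4$, then $d_q(t)\ge\frac12\sqrt q\cdot q^{t-3}$.
\end{lemma}
\begin{proof}
Let $j=2$ if $q=2$, and $j=1$ otherwise. Set $n=q^j$. Let $X$ be the set of points of $\PG(n-1,q)$ outside the kernel of a linear surjection $\varphi\colon\GF(q)^n\to\GF(q)^j$. Up to scaling, any representation of $M(K_{n+1})$ consists of the pairwise differences of $n+1$ vectors. Two of these $n+1$ vectors have the same image under $\varphi$, so $X$ has no $M(K_{n+1})$-restriction. Also, $X$ contains a rank-$j$ flat, and $|X|=(q^n-q^{n-j})/(q-1)$. Lemma~\ref{glue} gives $d_2(5)\ge\frac92=\frac98\cdot2^2$ and, for $q\ge3$,
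\[d_q(q+1)\ge\frac{q^{q-1}-1}{q-1}\ge(1+q^{-1})q^{q-2}.\]

If $q$ is a square, then the Hermitian curve in $\PG(2,q)$ has $q^{3/2}+1$ points. O'Nan \cite{onan} showed that no four lines meet pairwise in six distinct points of this curve; that is, it has no $M(K_4)$-restriction. Lemma~\ref{glue} with $(n,j)=(3,1)$ gives $d_q(4)\ge\frac12q^{3/2}$. Both assertions now follow from Lemma~\ref{cone}.
\end{proof}

\section{Triangles}

We now bound the number of triangles that are lost when an element is contracted. Let $M$ be simple, and let $\tau(M)$ be its number of triangles. For $z\in E(M)$, let $M_z=\si(M/z)$, whose elements we regard as the lines of $M$ through $z$. Let $S_z$ be the set of those lines that have at least three points, and put
\[\delta(z)=\sum_{L\in S_z}(|L|-2),\qquad \tau(z)=\sum_{L\in S_z}\binom{|L|-1}{2}.\]
Thus $\tau(z)$ is the number of triangles containing $z$, and
\[|M_z|=|M|-1-\delta(z),\qquad |S_z|\le\delta(z)\le\tau(z).\]

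The exact coefficient $\frac12$ in the second inequality below will matter; the powers of $\ell$ will not.

\begin{lemma}\label{loss}
Let $M\in\cU(\ell)$ be simple, let $z\in E(M)$, and let $p$ be the number of pairs in $S_z$ that are adjacent in $M_z$. Then
\begin{align}
\tau(M)-\tau(M_z)&\le \ell^2\delta(z)+\ell^3p,\label{loss1}\\
\tau(M)-\tau(M_z)&\le \ell^2\delta(z)+\tfrac12\delta(z)\tau(z)+\ell^5\,\tau(M_z|S_z).\label{loss2}
\end{align}
\end{lemma}
\begin{proof}
The lines through $z$ contain $\sum_{L\in S_z}\binom{|L|}{3}\le\ell^2\delta(z)$ triangles. Every other triangle of $M$ meets three distinct lines through $z$, and these form a triangle $T$ of $M_z$. Let $m(T)$ be the number of triangles of $M$ that give rise to $T$ in this way. Then
\[\tau(M)-\tau(M_z)\le\ell^2\delta(z)+\sum_T(m(T)-1),\]
where $T$ ranges over all triangles of $M_z$. A triangle counted by $m(T)$ is determined by any two of its elements. Hence $m(T)\le\ell^2$, and $m(T)\le1$ if $|T\cap S_z|\le1$. Each adjacent pair lies in fewer than $\ell$ triangles, so (\ref{loss1}) follows.

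For a line $\Lambda$ of $M_z$, let $\sigma(\Lambda)$ be the sum of $m(T)-1$ over the triangles $T\subseteq\Lambda$. If $|\Lambda\cap S_z|\le1$, then $\sigma(\Lambda)\le0$. At most $\tau(M_z|S_z)$ lines have $|\Lambda\cap S_z|\ge3$, and each satisfies $\sigma(\Lambda)\le\ell^2\binom{\ell+1}{3}\le\ell^5$. The remaining lines need more care.

\begin{claim}
Suppose that $\Lambda\cap S_z=\{L_1,L_2\}$, and let $a=|L_1|-1$ and $b=|L_2|-1$. Then $\sigma(\Lambda)\le\frac14(a-1)(b-1)(a+b)$.
\end{claim}
\begin{proof}[Proof of claim:]
Assume that $a\ge b\ge2$, and let $A=L_1-\{z\}$ and $B=L_2-\{z\}$. Every other member of $\Lambda$ is a two-point line $\{z,y\}$, which we identify with $y$. Let $m_y=m(\{L_1,L_2,y\})$, so $m_y\le b$. Let $Y=\{y\colon m_y\ge2\}$ and $u=|Y|$. Let $w$ be the number of triangles $T\subseteq\Lambda$ with $m(T)=0$. Then
\[\sigma(\Lambda)=\sum_{y\in Y}(m_y-1)-w.\]

Suppose first that some line $L$ of $M$ contains $Y$ and meets both $A$ and $B$; this is so if $u\le1$. For each $y\in Y$, exactly one triangle counted by $m_y$ lies in $L$. Each of the others uses a pair in $(A-L)\times(B-L)$, and such a pair spans at most one point of $L$. So $\sigma(\Lambda)\le(a-1)(b-1)$, which suffices.

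Otherwise $u\ge2$. If $Y$ spans a line of $M$, then this line misses $A$ or $B$, so $w\ge\binom u2$. If $Y$ has rank $3$, then $w$ is at least the number of bases of $M|Y$. That number is at least $\binom{u-1}{2}$, by induction on deleting a non-coloop, since each element is in at least $u-2$ bases. In both cases $w\ge\max\{1,\binom{u-1}{2}\}$.

If $a\ge3$, the claim now follows from
\[\sigma(\Lambda)\le u(b-1)-\tbinom{u-1}{2}\le\tfrac12(b-1)(b+2),\]
where the middle expression is maximised over the integers at $u=b$. If $a=b=2$, then each $y\in Y$ is the intersection of the two lines given by a perfect matching between $A$ and $B$. There are two such matchings, so $u\le2$ and $\sigma(\Lambda)\le 2-w\le1$, as required.
\end{proof}

The bound in the claim equals $\frac12\left(\binom a2(b-1)+\binom b2(a-1)\right)$. Its sum over all pairs $\{L_1,L_2\}\subseteq S_z$ is at most $\frac12\delta(z)\tau(z)$, which proves (\ref{loss2}).
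\end{proof}

\section{Extremal Minors}

Call a nonempty simple matroid an \emph{$\ell$-expander} if, for every partition $(X,Y)$ of its ground set, at least $\ell^{-14}|X||Y|$ triangles meet both $X$ and $Y$. In this section we reduce our problem to bounding the size of an $\ell$-expander. We begin with a familiar minimality argument.

\begin{lemma}\label{minimal}
If $d$ is a positive integer and $\elem(M)>d\,r(M)$, then $M$ has a nonempty simple minor $N$ with $\tau(N)\ge d|N|/3$.
\end{lemma}
\begin{proof}
Let $N$ be a minimal minor of $M$ with $\elem(N)>d\,r(N)$. Then $N$ is simple, and each element $z$ satisfies $|N_z|\le d(r(N)-1)$. Hence $\tau(z)\ge\delta(z)\ge d$ for every $z$.
\end{proof}

\subsection{Reducing the rank}

Mader \cite{mader} found small dense minors of graphs by examining the neighbourhood of a vertex in a minimal graph. We do the same with elements in place of vertices and triangles in place of edges. For the rest of the paper, let
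\[\eta=\frac1{6\ell^3}\qquad\text{and}\qquad\rho=\left\lceil\frac{4\ell g(t)}{\eta}\right\rceil.\]

\begin{lemma}\label{local}
Let $d\ge6\ell^2$ be an integer, and let $M\in\cU(\ell,t)$ satisfy $\elem(M)>d\,r(M)$. Then $M$ has a simple minor $N$ with a set $S\subseteq E(N)$ and a flat $F$ such that
\begin{enumerate}
\item\label{l1} $|S|\ge\eta d$, and each element of $S$ is adjacent in $N$ to at least $\eta|S|$ elements of $S$, and
\item\label{l2} $r_N(F)\le\rho$ and $|F\cap S|\ge\eta|S|/4$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a nonempty simple minor $M'$ of $M$ for which $\theta=\tau(M')/|M'|$ is maximum. By Lemma~\ref{minimal} we have $\theta\ge d/3\ge2\ell^2$. Choose $z\in E(M')$ with $\tau(z)\le3\theta$, and let $N=M'_z$. Since $\tau(N)\le\theta|N|$, inequality (\ref{loss1}) gives
\[\theta(1+\delta(z))\le\ell^2\delta(z)+\ell^3p.\]
Thus $p>\theta\delta(z)/(2\ell^3)\ge3\eta\theta|S_z|$. There is therefore a nonempty set $S\subseteq S_z$ in which every element is adjacent to at least $3\eta\theta$ others. As $3\theta\ge d$ and $3\theta\ge|S_z|\ge|S|$, condition (\ref{l1}) holds.

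Suppose that no flat satisfies (\ref{l2}). Choose $x_0,\dots,x_\rho$ independently and uniformly from $S$. Let $I$ be the set of terms that are not spanned by their predecessors, so $I$ is independent. Each term is discarded with probability less than $\eta/4$, and any two terms are adjacent with probability at least $\eta$. The expected number of adjacent pairs in $I$ is therefore at least
\[\frac\eta2\binom{\rho+1}{2}\ge\ell g(t)(\rho+1),\]
contrary to Lemma~\ref{frame}.
\end{proof}

\subsection{Expansion}

Next we maximise a different ratio. Inequality (\ref{loss2}) forces the extremal minor to have quadratically many triangles.

\begin{lemma}\label{getexpander}
If $M\in\cU(\ell)$ has rank at most $\rho$ and has $m\ge(48\ell^2\rho)^4$ points, then some minor of $M$ is an $\ell$-expander with at least $m/(6\ell\rho)^4$ elements.
\end{lemma}
\begin{proof}
Choose a nonempty simple minor $N$ of $M$ maximising $\Phi=\tau(N)/|N|^{7/4}$. Let $n=|N|$ and $\theta=\tau(N)/n$. Lemma~\ref{minimal}, applied with $d=\lceil m/\rho\rceil-1\ge m/(2\rho)$, shows that
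\[\theta\ge\Phi\ge\frac{d}{3m^{3/4}}\ge\frac{m^{1/4}}{6\rho}\ge8\ell^2.\]
Since $\tau(N)\le\ell n^2$, we have $n\ge(\Phi/\ell)^4\ge m/(6\ell\rho)^4$.

By the choice of $N$, a simple minor with at most $xn$ elements has at most $x^{7/4}\tau(N)$ triangles. We will also use the inequality
\begin{equation}\label{bern}
(1-x)^{7/4}\le(1-x)(1-\tfrac34x)\qquad(0\le x\le1).
\end{equation}
Choose $z\in E(N)$ with $\tau(z)\le3\theta$, and let $x=(1+\delta(z))/n$. Then $|N_z|=(1-x)n$ and $|S_z|\le xn$, so (\ref{loss2}) and (\ref{bern}) give
\[\left(\tfrac74x-\tfrac34x^2\right)\theta n\le\tau(N)-\tau(N_z)\le\ell^2xn+\tfrac32x\theta n+\ell^5x^{7/4}\theta n.\]
Dividing by $x\theta n$ and using $\theta\ge8\ell^2$, we obtain $\frac18\le(\ell^5+1)x^{3/4}$. As $8(\ell^5+1)\le\ell^9$, it follows that $x\ge\ell^{-12}$. But $xn\le1+3\theta\le\ell^2\theta$, so $\tau(N)\ge\ell^{-14}n^2$.

Finally, let $(X,Y)$ be a partition of $E(N)$ with $|Y|=yn$. By (\ref{bern}), the number of triangles meeting both parts is at least
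\[\left(1-y^{7/4}-(1-y)^{7/4}\right)\tau(N)\ge\tfrac32y(1-y)\tau(N)\ge\ell^{-14}|X||Y|.\qedhere\]
\end{proof}

\begin{lemma}\label{reduction}
There is an absolute constant $a$ such that every $M\in\cU(\ell,t)$ of positive rank has an $\ell$-expander $N$ as a minor with $\elem(M)\le(\ell t)^a|N|\,r(M)$.
\end{lemma}
\begin{proof}
Both $\rho$ and $\eta^{-1}$ are at most an absolute power of $\ell t$. Let $d$ be the largest integer less than $\elem(M)/r(M)$. If $\eta^2d/4<(48\ell^2\rho)^4$, then $d+1$ is also at most such a power, and a single point serves as $N$. Otherwise, Lemma~\ref{local} gives a minor of rank at most $\rho$ with at least $\eta^2d/4$ points, and we apply Lemma~\ref{getexpander} to it.
\end{proof}

\section{Finding a Clique}

In this section, $N\in\cU(\ell)$ is an $\ell$-expander with ground set $E$, and $n=|E|$. Random elements are chosen independently and uniformly from $E$.

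Each element lies in at least $\ell^{-14}(n-1)$ triangles, and each pair lies in fewer than $\ell$. Hence, if $n\ge2$, then
\begin{equation}\label{degree}
\text{every element is adjacent to at least $\ell^{-15}n$ others.}
\end{equation}

\subsection{Random contractions}

For $Z\subseteq E$, write $x\sim_Zy$ if $\cl(Z\cup\{x\})=\cl(Z\cup\{y\})$. This is an equivalence relation on $E$, and it becomes coarser as $Z$ grows. Let $\gamma=\ell^{-16}$.

\begin{lemma}\label{mix}
Let $B\subseteq E$ satisfy $|B|\ge\beta n>0$. Let $x,z_1,\dots,z_s$ be random elements, and let $Z=\{z_1,\dots,z_s\}$. With probability at least $1-e^{-\gamma s}/\beta$, there is some $b\in B$ with $x\sim_Zb$.
\end{lemma}
\begin{proof}
For a nonempty set $A\subseteq E$, let $\psi(A)=n/|A|-1$. For $z\in E$, obtain $A^z$ from $A$ by adding each $y$ such that $\{a,y,z\}$ is a triangle for some $a\in A$. Note that $|A^z|\le\ell|A|$.

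Every triangle meeting both $A$ and $E-A$ can be written as $\{a,y,z\}$ with $a\in A$ and $y\in A^z-A$. Each pair $(y,z)$ arises from at most $\ell$ triangles, so $\sum_z|A^z-A|\ge\ell^{-15}|A|(n-|A|)$. Therefore
\[\frac1n\sum_z\big(\psi(A)-\psi(A^z)\big)=\sum_z\frac{|A^z-A|}{|A||A^z|}\ge\gamma\,\psi(A).\]

Let $B_0=B$ and $B_i=(B_{i-1})^{z_i}$. The expected value of $\psi(B_s)$ is at most $(1-\gamma)^s\psi(B)\le e^{-\gamma s}/\beta$. Since $1-|B_s|/n\le\psi(B_s)$, this also bounds the probability that $x\notin B_s$. Every element of $B_s$ is equivalent under $\sim_Z$ to an element of $B$, so the lemma follows.
\end{proof}

For $C\subseteq E$ and $k\ge2$, let $p_k(C)$ be the proportion of pairs $(x,y)\in E^2$ such that $\{x,y\}$ is a rank-$2$ subset of $N/C$ spanning a line with at least $k$ points. We show that a few contractions turn a small proportion of such pairs into a large one.

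\begin{lemma}\label{amplify}
Let $0<\beta,\xi<1$ and $s=\lceil\gamma^{-1}\log(8/(\beta\xi))\rceil$. Suppose that $p_k(C)\ge\beta$, and that every flat of $N$ of rank at most $|C|+2s+1$ has at most $\xi n/4$ elements. Then $p_k(C')\ge1-\xi$ for some set $C'$ with $|C'|\le|C|+2s$.
\end{lemma}
\begin{proof}
For $a\in E$, let $B_a$ be the set of all $b$ such that $(a,b)$ is counted by $p_k(C)$. The set $A=\{a\colon|B_a|\ge\beta n/2\}$ has at least $\beta n/2$ elements. Let $x$ and $y$ be random elements, let each of $Z_1$ and $Z_2$ consist of $s$ further random elements, and put $C'=C\cup Z_1\cup Z_2$.

By Lemma~\ref{mix}, with probability at least $1-\xi/4$ there exists $a\in A$ with $x\sim_{Z_1}a$. Condition on $x$ and $Z_1$, and fix such an $a$. With probability at least $1-\xi/4$, there then exists $b\in B_a$ with $y\sim_{Z_2}b$. Also, each of the events $x\in\cl(C')$ and $y\in\cl(C'\cup\{x\})$ has probability at most $\xi/4$.

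So, with probability at least $1-\xi$, the elements $a$ and $b$ exist, and $\{x,y\}$ and $\{a,b\}$ span the same line of $N/C'$. In this event the line of $N/C$ through $a$ and $b$ keeps its rank in $N/C'$, so its points remain distinct. Thus $p_k(C')$ has expected value at least $1-\xi$.
\end{proof}

\subsection{Modularity}

If two coplanar lines fail to meet, then contracting a point of one lengthens the other. As in \cite{gn}, we exploit a situation in which such an improvement is not available.

\begin{lemma}\label{modular}
Let $\xi=t^{-3}$, let $k\ge3$, and let $C\subseteq E$ satisfy $|C|\le s$. Suppose that
\begin{itemize}
\item $p_k(C)\ge1-\xi$,
\item $p_{k+1}(C\cup\{e\})\le\frac13\xi\ell^{-s-3}$ for every $e\in E$, and
\item every flat of $N$ of rank at most $s+t$ has at most $\xi n$ elements.
\end{itemize}
Then $N/C$ has an $M(K_t)$-restriction.
\end{lemma}
\begin{proof}
Call a triple in $E^3$ \emph{bad} if it spans a plane $P$ of $N/C$ and some point of $P$ lies on more than $k$ lines of $P$. Given a bad triple, let $e$ be an element of such a point. Two terms of the triple span $P$ together with $e$, and they form a pair counted by $p_{k+1}(C\cup\{e\})$. The remaining term lies in the flat of $N$ spanned by $C$, $e$ and this pair, which has fewer than $\ell^{s+3}$ elements by Theorem~\ref{kung}. There are $n$ choices for $e$ and three positions for the remaining term. The number of bad triples is thus at most
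\[3n\cdot\tfrac13\xi\ell^{-s-3}n^2\cdot\ell^{s+3}=\xi n^3.\]

Let $v_1,\dots,v_t$ be random elements. Since $\left(t+\binom t2+\binom t3\right)\xi<1$, there is an outcome in which they form a $t$-element independent set of $N/C$, every two span a line with at least $k$ points, and no three form a bad triple. Fix such an outcome, and work in a simplification of $N/C$ containing these elements. Write $L_{ij}$ for the line through $v_i$ and $v_j$.

For $2\le i\le t$, choose $e_i\in L_{1i}-\{v_1,v_i\}$, and let $F=\cl(\{e_2,\dots,e_t\})$. If $F$ contained one of the $v_i$, it would contain them all. As $r(F)<t$, it contains none.

Let $2\le i<j\le t$. In the plane spanned by $\{v_1,v_i,v_j\}$, the point $e_i$ is on at most $k$ lines. The line $L_{ij}$ avoids $e_i$ and has at least $k$ points, so it meets every one of these lines. In particular it meets the line through $e_i$ and $e_j$, and so it meets $F$. Thus $F$ meets $L_{ij}$ for all $1\le i<j\le t$, and Lemma~\ref{graphic} gives the result.
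\end{proof}

Lines cannot be lengthened indefinitely, so the last two lemmas combine as follows.

\begin{lemma}\label{heavyflat}
For each $\ell$ there is a constant $c_0$ such that every $\ell$-expander $N\in\cU(\ell,t)$ has a flat of rank at most $t+c_0\log t$ with at least $|N|/(4t^3)$ elements.
\end{lemma}
\begin{proof}
Let $\xi=t^{-3}$ and $s_2=0$. For $2\le k\le\ell+1$, define
\[\beta_k=\xi\ell^{-s_k-15},\qquad s_{k+1}=s_k+1+2\left\lceil\gamma^{-1}\log\frac{8}{\beta_k\xi}\right\rceil.\]
Then $s_{k+1}=O(s_k+\log t)$, with an implied constant depending only on $\ell$. Hence $s_{\ell+2}\le c_0\log t$ for some $c_0=c_0(\ell)$.

Suppose that every flat of rank at most $t+s_{\ell+2}$ has fewer than $\xi n/4$ elements; in particular, $n\ge2$. Say that $k\in\{3,\dots,\ell+2\}$ is \emph{attained} if $p_k(C)\ge1-\xi$ for some $C$ with $|C|\le s_k$. For $2\le k\le\ell+1$, Lemma~\ref{amplify} shows that $k+1$ is attained whenever some set $C$ satisfies $|C|\le s_k+1$ and $p_{k+1}(C)\ge\beta_k$.

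By (\ref{degree}) we have $p_3(\varnothing)\ge\beta_2$, so $3$ is attained. Since $N\in\cU(\ell)$, the value $\ell+2$ is not attained. Let $k$ be the largest attained value, and let $C$ be a corresponding set. By maximality, every $e\in E$ satisfies
\[p_{k+1}(C\cup\{e\})<\beta_k\le\tfrac13\xi\ell^{-s_k-3}.\]
Lemma~\ref{modular} now gives an $M(K_t)$-minor of $N$, a contradiction.
\end{proof}

\subsection{Complete bipartite graphs}

The constant $c_0$ grows rapidly with $\ell$. For Theorem~\ref{uniform} we instead use the counting argument of K\H{o}v\'ari, S\'os and Tur\'an \cite{kst}.

\begin{lemma}\label{bipartite}
Every $\ell$-expander $N\in\cU(\ell,t)$ has fewer than $\ell^{50t}$ elements.
\end{lemma}
\begin{proof}
Suppose that $n\ge\ell^{50t}$. A flat of rank $r\ge2$ is the union of at most $\ell+1\le\ell^2$ flats of rank $r-1$, namely those containing a fixed subflat of rank $r-2$. Descending from $E$, we therefore find a flat $F$ with $\ell^{-18}n\le|F|\le\ell^{-16}n$. Let $H$ be the graph on $E-F$ whose edges are the pairs that span a line meeting $F$.

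By (\ref{degree}), each $z\in F$ is adjacent to at least $\ell^{-16}n$ elements $y\notin F$. Each such pair extends to a triangle $\{z,y,y'\}$. Here $yy'$ is an edge of $H$, and it determines $z$. So $H$ has at least $\frac12\ell^{-34}n^2$ edges. Thus it has a subgraph $H'$ of minimum degree at least $\mu n$, where $\mu=\ell^{-35}$.

By Theorem~\ref{kung}, a set of fewer than $t$ elements spans fewer than $\ell^t\le\mu n/2$ elements. Each vertex of $H'$ therefore has at least $(\mu n/2)^t$ ordered independent $t$-sets in its neighbourhood. As $H'$ has at least $\mu n$ vertices, some independent $t$-set $A$ has at least
\[\mu n(\mu/2)^t\ge\ell^{50t-35-36t}\ge\ell^{2t}\]
common neighbours. These have rank at least $2t$, so they contain a $t$-set $B$ for which $A\cup B$ is independent. Lemma~\ref{graphic} gives an $M(K_{t,t})$-restriction. Contracting a perfect matching then gives an $M(K_t)$-minor, a contradiction.
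\end{proof}

\section{The Main Results}

We can now prove all the theorems stated in the introduction, apart from the quadratic case of Theorem~\ref{classes}.

\begin{proof}[Proof of Theorem~\ref{smallrank}]
We may assume that $r(M)>0$. By Lemmas~\ref{reduction} and~\ref{heavyflat}, there is a minor $N_0$ of $M$ with $r(N_0)\le t+c_0\log t$ and
\[\elem(M)\le4t^3(\ell t)^a\,\elem(N_0)\,r(M).\]
Contracting a nonloop of a matroid in $\cU(\ell)$ of rank at least $2$ divides its number of points by at most $\ell+1$. After at most $c_0\log t+2$ such contractions, we reach a minor $N$ with $r(N)\le t-2$ and $\elem(N_0)\le(\ell+1)^{c_0\log t+2}\elem(N)$. For fixed $\ell$, each factor lost is at most a fixed power of $t$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{classes}(\ref{cexp})]
Let $\cM$ be base-$q$ exponentially dense. Lemma~\ref{cone} and Theorems~\ref{smallrank} and~\ref{grt} give
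\[q^{t-3}\le d_q(t)\le d_{\cM}(t)\le t^c\,h_{\cM}(t-2)\le\alpha t^cq^{t-2},\]
which proves Theorem~\ref{classes}(\ref{cexp}).

Now let $q$ be the largest prime power with $q\le\ell$. The class $\cU(\ell)$ contains every $\GF(q)$-representable matroid, and omits $\PG(1,q')$ for each prime power $q'>q$. It is therefore base-$q$ exponentially dense, giving the upper bound in Theorem~\ref{main}. The lower bound follows from Lemma~\ref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{uniform}]
Lemmas~\ref{reduction} and~\ref{bipartite} give $d(\ell,t)\le(\ell t)^a\ell^{50t}\le\ell^{(a+50)t}$.
\end{proof}

\section{Quadratically Dense Classes}

For a quadratically dense class, Lemma~\ref{local} already gives $d_{\cM}(t)=O(\rho^2)$. To replace $\rho^2$ by $\rho$, we need to know that the elements of an independent set cannot all lie on very many lines with three or more points. The proof uses the shifting technique that Haussler \cite{haussler} applied to set systems of bounded VC-dimension.

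\begin{lemma}\label{shift}
Let $j\ge1$, and let $M$ be a simple matroid in which every rank-$(j+1)$ minor has fewer than $2^j$ points. Then $\sum_{z\in I}\delta(z)\le4j|M|$ for every independent set $I$.
\end{lemma}
\begin{proof}
For $J\subseteq I$, let $f(J)$ be the sum of $|L|-2$ over all pairs $(z,L)$ in which $z\in J$ and $L$ is a line through $z$ not contained in $\cl(J)$.

Let $z\in I$, and let $L$ be a line through $z$. If $L\subseteq\cl(I)$, then $L\not\subseteq\cl(I-\{z'\})$ for some $z'\in I-\{z\}$. So, whether or not $I$ spans $L$, the pair $(z,L)$ contributes to $f(J)$ for at least a quarter of all sets $J\subseteq I$. It therefore suffices to show that $f(J)\le j|M|$ for each nonempty $J$. For every contributing pair, $L-\{z\}$ lies in a parallel class of $M/J$. We fix a parallel class $A$ and show that its contribution is at most $j|A|$.

For each $z\in J$, label the parallel classes of $(M/(J-\{z\}))|A$ by distinct nonnegative integers. This assigns a vector in $\mathbb Z_{\ge0}^J$ to each $a\in A$. Since $J\cup\{a\}$ is independent, every nonempty $K\subseteq J$ satisfies
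\[\cl((J-K)\cup\{a\})=\bigcap_{z\in K}\cl((J-\{z\})\cup\{a\}).\]
Hence two vectors agree on $K$ exactly when their elements lie in the same parallel class of $M/(J-K)$. We may thus regard $A$ as a set of vectors, and its projection $\pi_K(A)$ onto the coordinates in $K$ has size $\elem((M/(J-K))|A)$. By hypothesis, $|\pi_K(A)|<2^j$ whenever $|K|=j$. The contribution of $A$ to $f(J)$ is
\begin{equation}\label{contribution}
\sum_{z\in J}\big(|A|-|\pi_{J-\{z\}}(A)|\big).
\end{equation}

To \emph{shift} in coordinate $z$, take each maximal set of vectors that agree outside $z$, and replace their $z$-coordinates by $0,1,2,\dots$ in order. This preserves $|A|$, and leaves $\pi_K(A)$ unchanged if $z\notin K$. Suppose that $z\in K$, and fix the coordinates in $K-\{z\}$. The number of $z$-coordinates that occur after the shift is the largest size of one of the corresponding maximal sets, and at least that many occurred before. So shifting enlarges no projection.

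Repeated shifting ends with a set $A'$ that is closed under decreasing coordinates, and the sum (\ref{contribution}) is at least as large for $A'$ as for $A$. For $A'$, this sum is the total number of nonzero entries of its vectors. A vector with $j$ nonzero entries would give a projection onto $j$ coordinates of size at least $2^j$. So the sum is at most $j|A|$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{classes}(\ref{cquad})]
Since $\cM$ contains the graphic matroids, we have $d_{\cM}(t)\ge g(t)$. Choose $\ell$ and $\alpha$ so that $\cM\subseteq\cU(\ell)$ and $h_{\cM}(n)\le\alpha n^2$ for all $n$. Choose $j\ge1$ with $2^j>\alpha(j+1)^2$.

Let $M\in\cM$ have no $M(K_t)$-minor, and suppose that $\elem(M)>d\,r(M)$ for an integer $d\ge6\ell^2$. Take $N$, $S$ and $F$ from Lemma~\ref{local}. At least $\eta^2|S|^2/8$ adjacent pairs in $S$ have a member in $F$. The graph formed by these pairs has a nonempty subgraph $H$ of minimum degree at least $\eta^2|S|/8\ge\eta^3d/8$.

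If $r_N(V(H))\le2\rho$, let $I$ be a basis of $V(H)$ and let $R=\cl_N(I)$. Otherwise, let $I$ be a $\rho$-element independent subset of $V(H)-F$ and let $R=\cl_N(F\cup I)$. In both cases $1\le|I|\le2\rho$ and $r_N(R)\le2|I|$, and the flat $R$ contains $I$ together with all of its neighbours in $H$.

In any simple matroid, $\delta(z)$ is at least half the number of elements adjacent to $z$. Applying Lemma~\ref{shift} to $N|R$ therefore gives
\[\tfrac1{16}\eta^3d\,|I|\le4j|R|\le16j\alpha|I|^2.\]
Hence $d\le512j\alpha\eta^{-3}\rho$. For fixed $\cM$ this is $O(g(t))$, and Theorem~\ref{kt} completes the proof.
\end{proof}

\end{document}
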